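# The denominator conjecture holds in affine type and fails in finite mutation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fomin–Zelevinsky denominator conjecture for every cluster algebra of affine type and every initial seed. The proof also covers type $E_6^{(1,1)}$ and gives a computer-free proof in finite type. We disprove the conjecture in types $E_7^{(1,1)}$ and $E_8^{(1,1)}$, and hence for every Grassmannian of infinite type. For almost every surface of positive genus, we show that arbitrarily many cluster variables can share one denominator vector.

## 1. Introduction

All cluster algebras have trivial coefficients. Given an initial cluster $(x_1,\dots,x_n)$, every cluster monomial is uniquely of the form $z=P/x^{d(z)}$, where the polynomial $P$ is divisible by no $x_i$. The *denominator conjecture* [FZ, Conjecture 7.6] says that distinct cluster monomials have distinct vectors $d(z)$, for every initial seed.

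The best previous results are the following.

- The conjecture holds in rank two [SZ] and for acyclic initial seeds [CK, RS].
- Fu and Geng [FG2] proved it in finite type, using a computer for the exceptional types.
- In simply-laced affine type, they proved the weaker statement for cluster variables [FG1].
- Yurikusa [Y2] proved it for triangulations having neither loops nor arcs joining punctures.
- Fei [Fe] found two cluster variables with the same denominator vector in rank four. His counterexample has a wild Jacobian algebra (see [FG2]).

This left the question, raised in [FG2] and [Y2], of which cluster algebras satisfy the conjecture. The tame ones are the natural candidates.

**Theorem A.** *The denominator conjecture holds, for every initial seed, in all finite and affine types (skew-symmetrizable ones included) and in type $E_6^{(1,1)}$. More precisely, the denominator vectors of the clusters span a simplicial fan realizing the cluster complex.*

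**Corollary B.** *Over a cluster-tilted algebra of affine type, $\tau$-rigid modules are determined by their dimension vectors.*

**Theorem C.** *The conjecture fails in types $E_7^{(1,1)}$ and $E_8^{(1,1)}$, already for two monomials in one cluster. The cluster algebra of $\mathrm{Gr}(k,n)$ satisfies the conjecture if and only if it has finite type.*

A *hole* of a marked surface is a puncture or a boundary component.

**Theorem D.** *Let $S$ be a marked surface of positive genus, other than a torus with at most two holes. Its cluster algebra has an initial seed such that, for every $m$, some $m$ distinct cluster variables have the same denominator vector.*

In genus at least two, Theorem D contradicts the clause on once-punctured closed surfaces in [Y2, Theorem 1.7]. That clause is presented as an application of a theorem on $f$-vectors. For these surfaces, however, $d$-vectors and $f$-vectors agree only in genus one [Y1, Theorem 1.3].

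Among skew-symmetric algebras of finite mutation type, we do not settle the remaining surfaces of genus zero, tori with at most two holes, or $X_6$ and $X_7$.

The proof of Theorem A has three parts. Section 2 reduces it to the signs of determinants. Section 3 finds these signs for dimension vectors, by identifying them with Cartan determinants. Section 4 shows that passing from dimension vectors to denominator vectors preserves the signs.

## 2. From determinants to injectivity

Write $[a]_+=\max(a,0)$. Denominator vectors are determined by $d(x_i)=-e_i$ and the recurrence [FZ, (7.7)]
$$d(z_k')=-d(z_k)+\max\Big(\sum_j[b_{jk}]_+d(z_j),\ \sum_j[-b_{jk}]_+d(z_j)\Big).\tag{1}$$

**Restriction.** Let $B'$ be a principal submatrix of an exchange matrix $B$. Cluster monomials of $B'$ lift to those of $B$, and by (1) their $d$-vectors are padded with zeros. So the conclusion of Theorem A passes from $B$ to $B'$, and counterexamples pass from $B'$ to $B$.

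Let $g(z)$ be the negative of the usual $g$-vector, so that $g(x_i)=-e_i$. The $g$-vectors span a unimodular fan realizing the cluster complex [GHKK]. For a cluster $t$, let $D_t$ and $G_t$ have its $d$- and $g$-vectors as columns. The sign of $\det G_t$ changes at each mutation.

**Proposition 1.** *Suppose that the $g$-vector fan is dense in $\mathbb R^n$ and that $\det D_t\det G_t>0$ for all $t$. Then $g(z)\mapsto d(z)$ extends to a homeomorphism of $\mathbb R^n$ that is linear on each cone.*

*Proof.* Let $z_1,\dots,z_r$ be cluster variables and $z$ a cluster monomial with $g(z)=\sum g(z_k)$. With principal coefficients, $z_1\cdots z_r$ is a nonnegative combination of theta functions in which $z$ occurs, and theta functions have nonnegative coefficients [GHKK]. Hence $d(z)\le\sum d(z_k)$.

Define
$$\Phi_i(v)=\inf\Big\{\sum a_kd_i(z_k)\ :\ a_k\ge0,\ \sum a_kg(z_k)=v\Big\},$$
using finite sums of cluster variables. By density, the $g$-vectors positively span $\mathbb R^n$. Rational approximation and the inequality above give $\Phi_i(g(z))=d_i(z)$. Thus $\Phi_i$ is finite, convex and positively homogeneous. So $\Phi=(\Phi_i)$ is Lipschitz, and it equals $D_tG_t^{-1}$ on the cone of $t$.

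These integer matrices are therefore bounded and form a finite set $\mathcal L$. By density and continuity, $\Phi(v)\in\{Lv:L\in\mathcal L\}$ for all $v$. Choose finitely many hyperplanes containing the kernels of all differences $L-L'$ with $L\ne L'$. On each chamber, $\Phi$ equals one $L\in\mathcal L$.

Since every $\det L$ is positive, $\Phi$ is proper, has finite fibres, and has positive local degree everywhere. It remains to show that its degree is one. Non-initial cluster variables have nonnegative $d$-vectors [CL]. So the preimage of the open negative orthant meets the fan only in the initial cone. Being open, it lies in that cone by density. There $\Phi$ is the identity. ∎

**Remark 2.** For a non-initial variable $z$, let $f(z)$ be the multidegree of its $F$-polynomial, and put $f(x_i)=-e_i$. Proposition 1 also holds with $f$ in place of $d$. Indeed, degrees of $F$-polynomials satisfy the same subadditivity and so have a convex extension $\Phi^+$. Then $\Phi^++\min(\Phi,0)$ is a Lipschitz extension of $f$, and the rest of the proof is unchanged.

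The $g$-vector fan is dense in the simply-laced affine types and in type $E_6^{(1,1)}$ [PY].

## 3. Positivity of Cartan determinants

### Setting

Let $\mathbb X=\mathbb X(p_1,p_2,p_3)$ be a complex weighted projective line [GL], with weights $1$ allowed. It is *domestic* if $\sum1/p_i>1$ and *tubular* if $\sum1/p_i=1$.

In the domestic case, indecomposable bundles are stable, $\tau^{-1}$ raises their slopes, and only finitely many have slope in a bounded interval. In the tubular case, indecomposable sheaves are semistable and those of each slope form a family of tubes. Derived autoequivalences then act transitively on the slopes $\mathbb Q\cup\{\infty\}$, preserving their cyclic order [LM].

The cluster category $\mathcal C$ has the coherent sheaves as objects and $\tau$ as suspension. Its morphism spaces
$$\operatorname{Hom}_{\mathcal C}(X,Y)=\operatorname{Hom}(X,Y)\oplus\operatorname{Ext}^1(X,\tau^{-1}Y)$$
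are graded in degrees $0$ and $1$. Write $\hom$ and $\operatorname{ext}$ for dimensions, and put $E(X,Y)=\operatorname{ext}^1(X,Y)+\operatorname{ext}^1(Y,X)$.

Cluster variables correspond to exceptional sheaves, and clusters to tilting sheaves [CK, BKL, BG]. Domestic lines give all types $\tilde A,\tilde D,\tilde E$. The weights $(3,3,3)$, $(4,4,2)$, $(3,6,2)$ give $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$.

Fix tilting sheaves $T=\bigoplus T_i$, the initial cluster, and $U=\bigoplus U_j$. Put
$$\Lambda=\operatorname{End}_{\mathcal C}T,\qquad H=\operatorname{Hom}_{\mathcal C}(T,\tau-),\qquad M_j=HU_j,\qquad M=HU.$$
The functor $H$ induces an equivalence $\mathcal C/[T]\simeq\operatorname{mod}\Lambda$ [KR]. The module $M$ is support $\tau$-tilting and, dually, support $\tau^{-1}$-tilting [AIR].

For a $\Lambda$-module $X$, let $g(X)=[P^0]-[P^1]$ and $\check g(X)=[I^0]-[I^1]$ come from its minimal projective and injective presentations. We use the standard formulas [AIR, Pa, DWZ]
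$$g(X)\cdot\underline\dim\,Y=\hom(X,Y)-\hom(Y,\tau_\Lambda X),\qquad g(X)-\check g(X)=B\,\underline\dim\,X,\tag{2}$$
where $(Bv)_i=\sum_{i\to k}v_k-\sum_{k\to i}v_k$. The first formula and its dual give
$$\begin{aligned}\hom(M_j,X)&=g(M_j)\cdot\underline\dim\,X&&(X\in\operatorname{Fac}M),\\ \hom(X,M_j)&=\check g(M_j)\cdot\underline\dim\,X&&(X\in\operatorname{Sub}M).\end{aligned}\tag{3}$$

For a suitable sign convention on the exchange matrix, the variable of an exceptional sheaf $X\notin\operatorname{add}T$ has $g(X)=g(HX)$ and $f(X)=\underline\dim\,HX=(E(T_i,X))_i$. Let $F,G,D$ have columns $f(U_j),g(U_j),d(U_j)$.

Our main tool is the category
$$\mathcal G=\operatorname{Fac}M\cap\operatorname{Sub}M.$$
For $M=\Lambda$ this is the category of Cohen–Macaulay modules studied in [KR]. In that case, the domestic part of the next lemma is due to Bergh and Oppermann [BO].

**Lemma 3.** *If $\mathbb X$ is domestic or has weights $(3,3,3)$, then $\mathcal G$ has finitely many indecomposables.*

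*Proof.* Let $X\notin\operatorname{add}T$ be indecomposable with $HX\in\mathcal G$. Then all morphisms $\tau^{-1}T\to X$ and $X\to\tau T$ in $\mathcal C$ factor through $\operatorname{add}U$.

Since $U$ is rigid, every morphism $X\to\tau U$ vanishes on all morphisms $\tau^{-1}T\to X$. It therefore factors through $\operatorname{add}T$. Dually, so does every morphism $\tau^{-1}U\to X$. Taking degree-zero parts, these four factorization properties hold in $\operatorname{coh}\mathbb X$.

Let $\nu$ be the largest slope of a bundle summand of $T\oplus U$. We find a summand $V$ of slope $\nu$ of one of $T,U$, and a nonzero subbundle $s\subseteq\tau^{-1}V$, such that every map from $\tau^{-1}V$ to a bundle summand of the other kills $s$.

In the domestic case take any $V$ and $s=\tau^{-1}V$. In type $(3,3,3)$, consider the summands of maximal quasi-length in one tube of slope $\nu$. If $\tau^{-1}$ sent those of $T$ into $U$ and those of $U$ into $T$, then $T$ would contain some $V$ together with $\tau^{-2}V=\tau V$. This contradicts rigidity. So choose $V$ for which this fails, and let $s$ be the quasi-socle of $\tau^{-1}V$.

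Suppose $X$ has slope greater than $\nu$. Every map $s\to X$ extends to $\tau^{-1}V$, and hence factors through rigid torsion sheaves. There are two consequences.

- If $X$ is a bundle, then $\operatorname{Hom}(s,X)=0$.
- If $X$ is torsion in a tube of rank $r$, then its length is at most $2r-2$. Indeed, the image of any map $s\to X$ has length less than $r$, while some image has colength less than $r$.

In the domestic case, the first statement and its dual bound the slope of a bundle $X$ on both sides, by Riemann–Roch. This proves finiteness.

In type $(3,3,3)$, move each slope of $T\oplus U$ to $\infty$ in turn. The second statement leaves finitely many $X$ with these slopes. Suppose $X$ lies strictly between consecutive slopes $\nu\ne\nu'$. The first statement and its dual give $\langle s,X\rangle=\langle X,s'\rangle=0$ for the Euler form, where $s,s'$ are fixed sheaves of slopes $\nu,\nu'$.

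These equations define a sublattice meeting the rank-two radical trivially, so the Euler quadratic form is positive definite on it. Thus $[X]$ is one of finitely many real roots, and each real root supports at most one indecomposable sheaf [LM]. ∎

**Theorem 4.** *Under the hypothesis of Lemma 3, $\det F\det G>0$.*

*Proof.* Put $\Gamma=\operatorname{End}_\Lambda M$. By (3), $G^{\mathsf T}F$ is block triangular. Its diagonal blocks are the Cartan matrix of $\Gamma$ and an identity matrix indexed by the common summands of $T$ and $U$. So we must show that $\Gamma$ has positive Cartan determinant.

Over $A=\Lambda/\operatorname{ann}M$, the module $M$ is both tilting and cotilting [AIR]. Hence $\mathcal G$ is a Frobenius category with projective-injective objects $\operatorname{add}M$. Every second syzygy over $\Gamma$ has the form $\operatorname{Hom}(M,X)$ with $X\in\mathcal G$: take for $X$ the trace of $M$ in the kernel of a map in $\operatorname{add}M$.

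*The determinant is nonzero.* Suppose $\sum\xi_j\,\underline\dim\,M_j=0$, the sum being over the nonzero $M_j$. Put $\varphi(X)=\sum\xi_j\hom(M_j,X)$. By (2), $\sum\xi_jg(M_j)=\sum\xi_j\check g(M_j)$. So (3) gives
$$\varphi(X)=\sum\xi_j\hom(X,M_j)\qquad(X\in\mathcal G).\tag{4}$$
Also by (3), $\varphi$ vanishes on $\operatorname{add}M$ and is additive on exact sequences in $\mathcal G$. It is therefore additive on triangles of the stable category $\underline{\mathcal G}$.

We claim that $\varphi$ is invariant under the Auslander–Reiten translation of $\underline{\mathcal G}$. Let $X\in\mathcal G$. The first formula in (2), applied over $A$, together with (4), gives $\varphi(\tau_AX)=\varphi(X)$.

Let $Z$ be the trace of $M$ in $\tau_AX$, and embed it in an injective $A$-module $I$. Pull back a sequence $0\to M^1\to M^0\to I\to0$, with $M^0,M^1\in\operatorname{add}M$, to obtain
$$0\to M^1\to X'\to Z\to0.$$
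Then $X'\in\mathcal G$ and $\varphi(X')=\varphi(Z)=\varphi(X)$.

For $Y\in\mathcal G$, every map $Y\to\tau_AX$ lifts to $X'$. Such a map factors through an injective exactly when it factors through $\operatorname{add}M$, because $Y\in\operatorname{Sub}M$ and $\operatorname{Ext}^1_A(X,M)=0$. Therefore
$$\operatorname{Hom}_{\underline{\mathcal G}}(Y,X')\cong\overline{\operatorname{Hom}}_A(Y,\tau_AX)\cong\operatorname{Ext}^1_A(X,Y)^*.$$
So $X'$ is the translate of $X$, which proves the claim.

Put $\ell(X)=\sum_Y\dim\operatorname{Hom}_{\underline{\mathcal G}}(Y,X)$, summing over the finitely many indecomposables. This function is positive and invariant under translation. An Auslander–Reiten triangle $X'\to W\to X\to$ satisfies
$$\varphi(W)=2\varphi(X),\qquad\ell(W)<2\ell(X).$$
Choosing an indecomposable $X$ that maximizes $|\varphi|/\ell$ shows that $\varphi=0$ on $\mathcal G$.

The $j$th simple $\Gamma$-module has second syzygy $\operatorname{Hom}(M,X)$ for some $X\in\mathcal G$. Counting dimensions gives $\xi_j=\varphi(X)=0$. Hence $F$ is invertible.

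*The determinant is positive.* We use a graded Cartan matrix, as in [Wi]. The algebra $\Gamma=\operatorname{End}_{\mathcal C}(U)/[T]$ is graded. Its degree-zero part is a quotient of the triangular algebra $\operatorname{End}_{\mathbb X}U$. So its graded Cartan matrix satisfies $\det C(0)=1$.

Consider minimal graded projective resolutions of the simple modules. By triangularity, the $k$th terms are generated in degrees at least $\lfloor k/n\rfloor$. They have a bounded number of summands, since the syzygy functor permutes the indecomposables of $\underline{\mathcal G}$.

The alternating Poincaré series therefore converge for $|t|<1$ and invert $C(t)$. Thus $\det C(t)$ has no zero on $[0,1]$, and $\det C(1)>0$. ∎

Corollary B follows from Theorem 4 and Remark 2, since $\tau$-rigid modules correspond to cluster monomials without initial factors [AIR].

## 4. From dimension vectors to denominators

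Call $T_i$ *long* if it has quasi-length $r-1$ in a tube of rank $r\ge2$. In that case let $s_i$ be the quasi-simple of this tube that is not a factor of $T_i$. Put $\chi_i(X)=1$ if $X$ lies in this tube and has $s_i$ as a factor. Put $\chi_i(X)=0$ in all other cases, including when $T_i$ is not long.

**Lemma 5.** *For $\mathbb X$ domestic or tubular and $X$ exceptional, $d_i(X)=f_i(X)-\chi_i(X)$.*

*Proof.* The domestic case is the theorem of Buan and Marsh [BM, Theorem A].

In the tubular case, $d_i(X)$ depends only on the pair $(T_i,X)$ [CL], and we may assume that $T_i$ is torsion. If $X$ is torsion, choose $T$ to contain a simple sheaf from an exceptional tube containing neither $T_i$ nor $X$. Freezing this summand lowers one weight, and the domestic case applies.

If $X$ is a bundle, twist $T$ by a large negative multiple of the canonical element $\vec c$. This fixes $T_i$ and makes $X$ a quotient of a sheaf in $\operatorname{add}T$.

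Let $Z_i$ be the middle term of the almost split sequence ending in $T_i$, so that $\operatorname{Hom}_{\mathcal C}(T,Z_i)=\operatorname{rad}P_i$. Every element of $\operatorname{Hom}_{\mathcal C}(Z_i,\tau X)=\operatorname{Ext}^1(Z_i,X)$ now factors through $\operatorname{add}\tau T$. Hence $\operatorname{Hom}_\Lambda(\operatorname{rad}P_i,HX)=0$.

It follows that $\check g_i(HX)=f_i(X)$. The presentation $\bigoplus_{k\to i}P_k\to\bigoplus_{i\to k}P_k$ of $\operatorname{rad}P_i$ also gives $(B\,\underline\dim\,L)_i\le0$ for all $L\subseteq HX$. The cluster character [Pa] and positivity now yield
$$d_i(X)=\check g_i(HX)+\max_{L\subseteq HX}(B\,\underline\dim\,L)_i=f_i(X).\qquad∎$$

**Proposition 6.** *If $\mathbb X$ is domestic or has weights $(3,3,3)$, then $\det D/\det F>0$.*

The proof occupies the rest of this section. Functions of the $U_j$ are extended linearly to coefficient vectors $\xi\in\mathbb R^n$.

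### Step 1. A formula for the ratio

Bundles compatible with a long torsion sheaf come from a line with at most two weights, so they are sums of line bundles. Line bundles are not long. After an autoequivalence, we may therefore assume that all long summands of $T$ are torsion.

Let $I$ be the set of $i$ such that $\chi_i$ is nonzero on $U$. For $i\in I$, every bundle summand $V$ of $U$ has $E(s_i,V)=0$, and hence $f_i(V)=\operatorname{rk}V$. On torsion summands of $U$ we have $f_i=2\chi_i$. Thus $f_i=\operatorname{rk}+2\chi_i$ on $U$.

Put $\xi^i=F^{-1}e_i$ and $\eta_i=\operatorname{rk}(\xi^i)$. Then $\chi_i(\xi^k)=(\delta_{ik}-\eta_k)/2$ for $i,k\in I$. By Lemma 5,
$$\frac{\det D}{\det F}=\det\big(\delta_{ik}-\chi_i(\xi^k)\big)_{i,k\in I}=2^{-|I|}\Big(1+\sum_{i\in I}\eta_i\Big).\tag{5}$$

### Step 2. Reduction to tubes of rank two

Suppose that $T_i$, with $i\in I$, lies in a tube of rank $r>2$ over the point $x$. A bundle is a chain $V_0\subseteq\dots\subseteq V_r=V_0(x)$ of bundles on the line with this weight removed. The numbers $E(s,V)$, for $s$ simple in the tube, are the lengths of the quotients $V_l/V_{l-1}$. Index the chain so that $s_i$ corresponds to $l=r$. The bundle summands of $T$ then have $V_0=V_{r-1}$.

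Forgetting $V_1,\dots,V_{r-2}$ gives a bundle $V^\circ$ on a domestic line with weight $2$ at $x$. The sheaf of chain-preserving maps $V\to W$ embeds in that for $V^\circ\to W^\circ$, with torsion cokernel. The two sheaves are equal if $V$ or $W$ is a summand of $T$. Taking $H^1$ gives $E(V^\circ,W^\circ)\le E(V,W)$, with equality in that case.

Let $s^\circ$ be the new simple corresponding to $V_r/V_{r-1}$. Put $T_i^\circ=\tau s^\circ$, and discard the other $r-2$ summands of $T$ in the tube. Replace each $U_j$ in the tube by $s^\circ$ if $\chi_i(U_j)=1$, and by $0$ otherwise. Keep all other torsion summands.

Then $T^\circ$ is tilting and $U^\circ$ is rigid. The vector $f(U_j^\circ)$ is $f(U_j)$ with the discarded coordinates deleted. These vectors span, so $U^\circ$ is tilting up to multiplicities. Ranks are preserved, and hence so are all $\eta_k$ with $k\in I$.

By (5), we may now assume that each $T_i$ with $i\in I$ is simple in a tube of rank two. Then $\tau T_i$ is a summand of $U$.

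### Step 3. Coordinates

Fix $i\in I$ and write $\mathbb X=\mathbb X(p,q,2)$, with $T_i$ at the third point. Identify $(u,v)\in\mathbb Z^2/\mathbb Z(p,-q)$ with $u\vec x_1+v\vec x_2$. Thus $\vec c=(p,0)=(0,q)$, and the dualizing element is $\vec\omega=\vec x_3-(1,1)$. After a twist, the bundle summands of $T$ and $U$ have the forms $\mathcal O(t)$ and $\mathcal O(y_j+\vec x_3)$.

The dimension
$$N(u,v)=\dim H^0(\mathcal O(u,v))=\big[\lfloor u/p\rfloor+\lfloor v/q\rfloor+1\big]_+$$
counts the lifts of $(u,v)$ to $\mathbb N^2$. Put $z=t-y_j=(u,v)$. Serre duality gives
$$\operatorname{ext}^1(\mathcal O(t),U_j)=N(z-(1,1)),\qquad\operatorname{ext}^1(U_j,\mathcal O(t))=N(\vec c-z-(1,1)).\tag{6}$$
Using $[a]_+-[-a]_+=a$, we obtain
$$E(\mathcal O(t),U_j)=1-\mathbf 1[p\mid u]-\mathbf 1[q\mid v]+N(z-\vec c)+N(-z).\tag{7}$$

Exceptional sheaves in the first tube correspond to open intervals $(u,u')$ with $2\le u'-u\le p$, modulo $p$. Against a line bundle, $E$ is $1$ if its first coordinate lies in the interval modulo $p$, and $0$ otherwise. Between two intervals, $E$ counts crossing translates. The second tube is described likewise, using second coordinates.

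The summands of $T$ other than $T_i$ form a triangulation of an annulus [FST]. Consequently the lifts of the points $t$, which we call *$T$-points*, lie on a staircase path $\Pi\subset\mathbb Z^2$ that runs right and down with period $(p,-q)$. Every corner of $\Pi$ is a $T$-point. Consecutive $T$-points at distance at least two bound an interval that belongs to $T$. Similarly, the $y_j$ lie on a staircase $\Pi'$.

A *run* is a maximal straight segment of $\Pi$. *Peaks* and *valleys* are the corners that are maximal and minimal in the coordinatewise order. Comparable points of $\Pi$ lie on a common run.

### Step 4. Mutating the initial seed

The module $H(\tau T_i)$ is both the projective cover and the injective envelope of the simple module $S_i$. So $S_i\in\mathcal G$, and (3) gives
$$\check g_i(M_j)=\hom(S_i,M_j),\qquad g_i(M_j)=\hom(M_j,S_i).$$

Among the bundle summands $U_j$, let $J_-$ index those with $\operatorname{Ext}^1(\mathcal O(t),U_j)=0$ for all $T$-points $t$. Let $J_+$ index those with $\operatorname{Ext}^1(U_j,\mathcal O(t))=0$ for all $t$. These sets do not depend on $i$.

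For a bundle $U_j$, the space $(M_j)_i=\operatorname{Ext}^1(T_i,U_j)$ is one-dimensional. Its pullback along $\mathcal O(t)\to T_i$ is dual to
$$\operatorname{Hom}(U_j,\tau\mathcal O(t))\to\operatorname{Hom}(U_j,\tau T_i).$$
This map is nonzero whenever its source is nonzero, because monomials in $x_1,x_2$ do not vanish at the third point. Hence $S_i\subseteq M_j$ exactly when $j\in J_-$. Dually, $S_i$ is a quotient of $M_j$ exactly when $j\in J_+$. Therefore
$$\check g_i(\xi)=\chi_i(\xi)+\sum_{j\in J_-}\xi_j,\qquad g_i(\xi)=\chi_i(\xi)+\sum_{j\in J_+}\xi_j.\tag{8}$$

If $j\in J_-\cap J_+$, then $M_j=S_i$ and $\eta_i=1$, and we are done by (5). So assume $J_-\cap J_+=\emptyset$.

The exchange partner $T_i^*$ has $HT_i^*=S_i$, so it is not a summand of $U$. Use (2) and the formula $E(X,Y)=\hom(HX,\tau_\Lambda HY)+\hom(HY,\tau_\Lambda HX)$ of [Pa, AIR]. They give
$$E(T_i^*,U_j)=\check g_i(M_j)-f_i(U_j)+\sum_{i\to k}f_k(U_j).$$

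There are no arrows between vertices of $I$. Mutating $T$ at a subset $I'\subseteq I$ replaces the corresponding rows of $F$ by these expressions, and multiplies $\det G$ by $(-1)^{|I'|}$. Theorem 4, applied before and after the mutation, gives
$$\det\big(\delta_{ik}-\check g_i(\xi^k)\big)_{i,k\in I'}>0.\tag{9}$$
Moreover $g_i(\xi^k)=\check g_i(\xi^k)$ for $i,k\in I$, by (2). If $J_-$ or $J_+$ is empty, (8) shows that (9) for $I'=I$ is the determinant in (5), and we are done.

### Step 5. The remaining case

Now $J_-$ and $J_+$ are nonempty and disjoint. Fix $i\in I$ and put
$$\xi=\xi^i,\quad\eta=\eta_i,\quad\chi=\chi_i(\xi),\quad\lambda=\eta+\chi,\quad\theta=\sum_{J_-}\xi_j=\sum_{J_+}\xi_j.$$
Call $\xi_j$ the *weight* of $U_j$. The weight of $\tau T_i$ is $\chi$. Since $\eta+2\chi=1$, inequality (9) for $I'=\{i\}$ says that
$$\theta<\lambda.\tag{10}$$
We show that $\chi\le0$. Then $\eta_i\ge1$ for every $i\in I$, which completes the proof. **Suppose that $\chi>0$.**

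Call the lifts of $y_j$ for $j\in J_-$ *lower points*, and the lifts of $y_j+\vec c$ for $j\in J_+$ *upper points*. By (6), $j\in J_-$ means that $y_j$ is on or above $\Pi$. Likewise, $j\in J_+$ means that $y_j+\vec c$ is on or below $\Pi$.

Any two points of $\Pi'$ have lifts with $y'=y+(a,-b)$, where $0\le a\le p$ and $0\le b\le q$. Then $y\le y'+(0,q)$. So, after translation by a period, any lower point is $\le$ any upper point. It follows that all these points lie on $\Pi$, and that each such pair lies on a common run.

Call a run *special* if it contains such a pair. Let $w(R)$ be the total weight of the bundles $U_j$ with a lift of $y_j$ on the line through $R$.

**Claim.** *Every special run satisfies $w(R)>\lambda$. No corner is both a lower and an upper point.*

*Proof.* Say $R$ is vertical, lies in column $u_0$, and contains lower and upper points at heights $v_-\le v_+$. Then $\Pi'$ contains $(u_0,v_-)$ and $(u_0,v_+-q)$.

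Lift the $y_j$ outside this column to the strip $u_0-p<u<u_0$. Their total weight is $Y=\eta-w(R)$. Call their heights *free*, and also call free the greatest height of $\Pi'$ in column $u_0$. Every free height lies in $[b,b+q]$ for each $(u_0,b)\in\Pi'$. In particular it lies in $[v_-,v_+]$.

For $t=(u_0,m)\in R$, formula (6) gives two cases.

- If $y_j$ lies in the strip at height $v$, then $E(\mathcal O(t),U_j)=1-\mathbf 1[m=v]$.
- If $y_j=(u_0,b)$, then $E(\mathcal O(t),U_j)=\mathbf 1[m\in\Omega_j]$, where $\Omega_j=\mathbb R\setminus[b,b+q]$.

The second formula also holds for $U_j$ in the second tube, with $\Omega_j$ the union of the translates of its interval. No $\Omega_j$ contains a free height.

Let $C(m)$ be the total weight in the strip at height $m$, and put $K(m)=\sum_j\xi_j\mathbf 1[m\in\Omega_j]$. At each $T$-point of $R$, the equation $F\xi=e_i$ reads
$$C(m)-K(m)=\rho,\qquad\text{where }\rho:=\chi+Y=\lambda-w(R).$$
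So $(C(m),-K(m))$ equals $(\rho,0)$ if $m$ is free, and $(0,\rho)$ otherwise.

Suppose consecutive $T$-points, at heights $m<m'$, have a free height strictly between them. The interval $(m,m')$ of $T$ then has $E$-value $\mathbf 1[m\in\Omega_j]+\mathbf 1[m'\in\Omega_j]$ against each $U_j$ for which $\Omega_j$ is defined. Its equation is therefore
$$\sum_{m<v<m'}C(v)=-K(m)-K(m').$$

Adding over all free heights gives $Y=k\rho$ for an integer $k\ge1$. Thus $\chi=(1-k)\rho$, and $\chi>0$ forces $\rho<0$, which is the first assertion. If a corner were both a lower and an upper point, its height would be the only free height. Then $k=1$ and $\chi=0$, a contradiction. ∎

By the Claim, no lower point is a peak and no upper point is a valley.

Let $\alpha(u)$ be the weight of the bundles of $U$ in column $u$, minus the weight of the first-tube intervals of $U$ containing $u$. Define $\beta(v)$ likewise for rows. By (7), each $T$-point $t=(u,v)$ satisfies
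$$\alpha(u)+\beta(v)=\lambda+\varepsilon(t).\tag{11}$$
Here $\varepsilon(t)$ is the total weight of the upper points $\le t$ and the lower points $\ge t$. The line of a special run $R$ contains a bundle of $U$, so the corresponding value of $\alpha$ or $\beta$ is $w(R)$.

*Case 1: there is one special run $R$ per period.* Say it lies in column $u_0$. Then $\varepsilon=\theta$ at its valley, and $\varepsilon=0$ at the $T$-points with $u_0<u<u_0+p$. If such $T$-points exist, (11) shows that $\alpha$ has a constant value $\sigma$ on their columns, and that $w(R)=\sigma+\theta$.

Apply the count from the Claim to the columns between $u_0$ and $u_0+p$, using the first-tube intervals. It gives $Y=k'\sigma$ with $k'\ge0$, or $Y=0$ if there are no such $T$-points. Since $Y=\rho-\chi<0$, we get $\sigma<0$. Then $\theta>w(R)>\lambda$, contradicting (10).

*Case 2: there are at least two special runs per period.* Take a lower point on one and an upper point on another. After translation they share a special run. So one of them is a corner where two special runs meet.

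The symmetry $(t,y)\mapsto(-t,-y-\vec c)$ exchanges lower and upper points. We may thus assume that this corner is an upper point, hence a peak $P$, with runs $R$ and $R'$. By (11) and the Claim,
$$\varepsilon(P)=w(R)+w(R')-\lambda>\lambda.$$
If $|J_+|=1$, then $\varepsilon(P)=\theta$, contradicting (10).

Otherwise, let $P'$ be an upper point different from $P$ modulo the period. Modulo the period, it shares a run with a lower point of $R$ and a run with a lower point of $R'$.

Suppose $\Pi$ had only one peak per period. Its valley $P-\vec c$ is not a lower point, because $J_-\cap J_+=\emptyset$. So $P'$ would lie on both $R$ and $R'$, forcing $P'=P$.

Hence $\Pi$ has at least two peaks per period. Then $P'$ must be both the peak following $P$ and the peak preceding it. So there are exactly two peaks, the upper points are these peaks, and the lower points are the two valleys.

This determines $\Pi'$. It has four runs per period, lying on the lines of the runs of $\Pi$, and its corners are the $y_j$ with $j\in J_-\cup J_+$. Thus $\sum_Rw(R)=\eta+2\theta$. On the other hand, (11) at the two peaks gives $\sum_Rw(R)=2\lambda+\theta$. So $\theta=\lambda+\chi>\lambda$, again contradicting (10).

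This proves Proposition 6. ∎

## 5. Proof of Theorem A

Proposition 1, Theorem 4 and Proposition 6 prove the theorem in types $\tilde A,\tilde D,\tilde E$ and $E_6^{(1,1)}$.

By (1), conjugating the exchange matrix by a positive diagonal matrix conjugates every $D_t$. This preserves the fan statement. Up to such rescaling and mutation, the remaining affine types of rank at least three are foldings of the types of
$$\mathbb X(m,m,1),\qquad\mathbb X(2,2,m),\qquad\mathbb X(3,3,2),\qquad\mathbb X(2,2,2).$$
The group exchanges the first two weighted points in the first three cases, and cycles all three in the last. This gives $\tilde C$, $\tilde B$, $\tilde F_4$ and $\tilde G_2$. Rank two rescales to $\tilde A_1$.

Folded seeds come from invariant tilting sheaves, and their mutations from mutations along orbits [De]. Fix an invariant $T$ and an orbit $O$ of its summands. We show that $\sum_{i\in O}d_i$ satisfies (1). For this it suffices that, for each cluster $U$ and each $k$, the numbers
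$$\vartheta^i_k=\sum_jb_{jk}d_i(U_j)\qquad(i\in O)$$
have weakly the same sign. We may assume $|O|>1$.

Up to a global sign, $\vartheta^i$ mutates by the continuous piecewise linear rule for indices of rigid objects [DK]. At $U=T$ it is the index of the almost split middle term $Z_i$. Indices of summands of a rigid object are sign-coherent with respect to every cluster [DK]. There are three cases.

- The $T_i$ are bundles, of a common slope $\mu$. The summands of the $Z_i$ have slopes strictly between $\mu+\deg\vec\omega$ and $\mu$. So $\bigoplus Z_i$ is rigid.
- The $T_i$ are torsion and not long. They lie in different tubes, and $\bigoplus Z_i$ is again rigid.
- The $T_i$ are long. Then $Z_i$ is the sum of $\operatorname{rad}T_i$ and a sheaf of length equal to the rank of the tube. The index of the latter is the class of an ordinary simple sheaf. This class is the limit of $\operatorname{ind}V(m\vec c)/(m\operatorname{rk}V)$, for a bundle summand $V$ of $T$. Since $V(m\vec c)\oplus\bigoplus\operatorname{rad}T_i$ is rigid, sign-coherence follows by continuity.

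So the folded denominator map is the restriction of the unfolded one to invariant vectors, and it is injective. This proves Theorem A in all affine types. Finite type follows by restriction. ∎

## 6. Proof of Theorem C

**Type $E_7^{(1,1)}$.** Take the $3\times3$ grid quiver with every square cyclically oriented. It is a quiver of $\mathrm{Gr}(4,8)$ [Sc]. Label its vertices by compass directions, with centre $C$.

Mutate at the corners and centre, then at the four side vertices, and then repeat both steps. In each exchange relation, one monomial consists of the horizontal neighbours and the other of the vertical neighbours. Write $\mathbf 1$ for the all-ones vector. Up to symmetries of the square, (1) gives successively:

1. $d(NW)=e_{NW}$ and $d(C)=e_C$.
2. $d(N)=e_N+e_{NW}+e_{NE}+e_C$.
3. $d(NW)=e_N+e_W+e_C+e_{NE}+e_{SW}$ and $d(C)=\mathbf 1$.
4. $d(N)=\mathbf 1-e_{NW}-e_{NE}$.

In the final cluster, $z_Nz_S$ and $z_Ez_W$ therefore have the same denominator vector.

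**Type $E_8^{(1,1)}$.** On $\mathbb X(3,6,2)$ use the coordinates of Step 3, in which $2\vec\omega=(1,-2)$. For $m\in\mathbb Z/3$ put
$$V_m=\mathcal O(m,-2m),\qquad W_m=\mathcal O(m+1,-2m).$$
These bundles, the three second-tube intervals $(2m,2m+2)$, and the compatible simple in the third tube form a tilting sheaf $T$.

Compare the monomials $\bigoplus\tau V_m$ and $\bigoplus\tau W_m$ of the cluster $\tau T$. By Lemma 5, their $d$-vectors equal their $f$-vectors. For bundle summands $L,L'$ of $T$,
$$E(L,\tau L')=\hom(L',L)+\hom(L,\tau^2L').$$
Each of the two families is a $\tau^2$-orbit. The only maps between distinct members are $V_m\to W_m$ and $V_{m+1}\to W_m$, each spanning a one-dimensional space.

Both monomials therefore have coordinate $2$ at every bundle. Both have coordinate $1$ at each interval and coordinate $3$ at the remaining simple. So their denominator vectors coincide.

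**Grassmannians.** The algebras of $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$ have types $E_7^{(1,1)}$ and $E_8^{(1,1)}$ [Sc, BG]. The rectangular quiver of any Grassmannian of infinite type contains the rectangular quiver of one of them, up to transposition. Apply restriction for infinite type and Theorem A for finite type. ∎

## 7. Proof of Theorem D

Let $S$ have genus $g$ and $h$ holes, and fix an ideal triangulation. For a curve in minimal position, let $a_\epsilon$ be its number of crossings with the edge $\epsilon$. The *weight* of a corner is the number of segments of the curve that cut it off.

The two ends of a loop $\epsilon$ divide the corners at its base point into two *sectors*. At a boundary point, regard the boundary as an extra corner of weight $0$. Put
$$\Psi_\epsilon=a_\epsilon-\sum_{\text{sectors of }\epsilon}(\text{least weight in the sector}),$$
with no correction if $\epsilon$ is not a loop. The minima count the contractible triangles of [FST, Definition 8.4].

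By [FST, Theorem 8.6], $\Psi$ is the denominator vector of every plain arc that is not in the triangulation and does not end inside a self-folded triangle. The same formula defines a continuous piecewise linear map on the space $\mathcal{ML}$ of compactly supported measured laminations without peripheral leaves. This space has dimension $r=6g-6+2h$.

**The triangulation.** Glue four oriented triangles with sides
$$(\beta,\alpha,\gamma),\quad(\beta',\gamma',\alpha'),\quad(\delta,\beta',\alpha),\quad(\alpha',\beta,\delta).$$
They form a torus with two discs removed, bounded by loops $\gamma$ and $\gamma'$ at a common vertex $p$. The cyclic order of edges at $p$ is shown below, with a weight assigned to each corner:
$$\delta\,\langle0\rangle\,\beta'\,\langle3\rangle\,\gamma'\cdots\gamma'\,\langle5\rangle\,\alpha'\,\langle4^*\rangle\,\beta\,\langle1^*\rangle\,\alpha\,\langle3\rangle\,\delta\,\langle3\rangle\,\alpha'\,\langle2^*\rangle\,\beta'\,\langle5^*\rangle\,\alpha\,\langle7\rangle\,\gamma\cdots\gamma\,\langle3\rangle\,\beta\,\langle0\rangle\,\delta.$$
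The stars mark the weights that we will vary. Complete the surface as follows.

- If $g+h\ge4$, attach a triangulated surface to each of $\gamma$ and $\gamma'$. Distribute the remaining handles and holes so that each receives at least one. Give their corners at $p$ the weights $5$ and $4$, respectively, and give their other corners weight $0$.
- If $(g,h)=(2,1)$, attach a single annulus to $\gamma\cup\gamma'$, triangulated by two arcs $\mu,\nu$. Give weight $5$ to the corners adjacent to $\gamma$ and weight $4$ to those adjacent to $\gamma'$. Give the corners opposite $\gamma$ and $\gamma'$ the weights $7^*$ and $8^*$.

If the hole at $p$ is to be a boundary component, thicken $\delta$ to a triangle. Its third side is a loop parallel to that component, inserted between the two corners marked $0$. Give its apex weight $3$, and give the other new corners weight $0$.

Along every edge, the two adjacent weights have the same sum on both sides. So the weights define a lamination $L_0$. The two zeros exclude a leaf around the hole at $p$, and $L_0\in\mathcal{ML}$.

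**An open set on which $\Psi$ collapses.** Take $L\in\mathcal{ML}$ near $L_0$ and add a small number $s$ to every starred weight. The result is again in $\mathcal{ML}$. The number $a_\epsilon$ increases by $s$ for $\epsilon=\alpha,\beta,\alpha',\beta'$, and for $\mu,\nu$ if present. All other $a_\epsilon$ are unchanged.

For each of the listed loops, one sector contains both corners marked $0$, and its minimum is unchanged. In the other sector the minimum is attained at the corner marked $1^*$ or $2^*$, and it increases by $s$.

Every sector of any other loop either contains a corner of weight $0$ in $L_0$ or lies behind $\gamma$ or $\gamma'$. Its minimum is attained at an unstarred corner and is unchanged.

Thus $\Psi$ is constant along this deformation. So there is a bounded open ball $K\subset\mathcal{ML}$ near $L_0$, inside one linear chart, on which $\Psi$ is linear of rank less than $r$.

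**Counting.** By Mirzakhani's equidistribution theorem [Mi], the number of nonseparating simple closed curves in the dilate $RK$ is asymptotic to $cR^r$ for some $c>0$. On these curves, $\Psi$ takes only $O(R^{r-1})$ values.

Turn each such curve into an arc: start at $p$, join the innermost strand at the corner marked $1^*$, go once around the curve, and return. Each arc arises from at most two curves, namely the boundary components of its regular neighbourhood.

Tightening the arc unwinds each end by less than one turn around $p$. Its crossing numbers and corner weights, and hence its denominator vector, therefore differ by a bounded amount from those of the curve.

We obtain at least $c'R^r$ cluster variables, for some $c'>0$, having only $O(R^{r-1})$ denominator vectors. Letting $R\to\infty$ proves the theorem. ∎
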